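\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}

\title[Morse index and uniqueness: short proofs]{Short proofs of the Morse index formula and of uniqueness for the planar Lane--Emden problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main results of De Marchis, Grossi, Ianni and Pacella on the problem
\[-\Delta u=u^p,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\]
where $\Omega\subset\R^2$ is smooth and bounded. The Morse index of $1$-spike solutions is read off from one Green identity. Uniqueness in convex domains is obtained, for every $p>1$, from a monotonicity formula which shows directly that $u^{-(p-1)/2}$ is convex for any solution. This second argument needs neither blow-up analysis nor the Minkowski problem on which two recent proofs rest.
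\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $p>1$. We study the problem
\begin{equation}\label{P}
-\Delta u=u^p\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
and address two questions: \emph{the Morse index of concentrating solutions} in a general domain, and \emph{uniqueness} in a convex one.

The second question goes back to \cite{GNN,Dancer}. Uniqueness was first proved in the disc \cite{GNN}, in doubly symmetric domains \cite{Dancer,DGP}, and for $p$ near $1$ or among least energy solutions \cite{Lin}. De Marchis, Grossi, Ianni and Pacella \cite{DGIP} proved it in smooth convex domains for $p$ large. They computed the Morse index of $1$-spike solutions and combined this with the blow-up analysis of \cite{DIP,DGIP2}, the a priori bound of \cite{KS} and results of \cite{CF,GT,Lin}. Another proof for large $p$ is in \cite{GILY}, and the index of multi-spike solutions is computed in \cite{ILY}.

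Very recently Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT} obtained uniqueness for all $p>1$, the latter also in nonsmooth convex domains. Given a solution $u$, both papers solve a Minkowski-type problem to build a second convex domain whose ground state has the same boundary flux as $u$. They then identify the two functions through a Hopf-type differential, following \cite{GM,Mira}. They also rely on the uniqueness and the strict power concavity of ground states.

To state the results, let $\lambda_1<\lambda_2\le\dots$ be the eigenvalues of
\begin{equation}\label{eig}
-\Delta v=\lambda\,pu^{p-1}v\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
\end{equation}
Thus $\lambda_1=1/p$, with eigenfunction $u$. The \emph{Morse index} $m(u)$ counts the $\lambda_i<1$, the \emph{augmented index} $m_0(u)$ counts the $\lambda_i\le1$, and $u$ is \emph{nondegenerate} if they agree. Let $G(x,y)=-\frac1{2\pi}\log|x-y|-H(x,y)$ be the Green function and $R(x)=H(x,x)$ the Robin function.

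A $1$-spike sequence $(u_n)$, with exponents $p_n\to\infty$, concentrates at scale $\eps_n$ at a critical point $x_\infty$ of $R$; the precise meaning is recalled in Section \ref{ss:spike}. Let $\mu_1\le\mu_2$ be the eigenvalues of $D^2R(x_\infty)$. We write $m(x_\infty)$ for the number of negative ones and $m_0(x_\infty)$ for the number of nonpositive ones. The first two theorems are those of \cite{DGIP}.

\begin{theorem}\label{T1}
For a $1$-spike sequence and $n$ large,
\[1+m(x_\infty)\le m(u_n)\le m_0(u_n)\le 1+m_0(x_\infty)\le2 .\]
In particular, if $x_\infty$ is nondegenerate, then so is $u_n$, and $m(u_n)=1+m(x_\infty)$.
\end{theorem}

\begin{theorem}\label{T2}
For a $1$-spike sequence,
\[\lambda_{i,n}=1+24\pi\mu_{i-1}\eps_n^2+o(\eps_n^2)\quad(i=2,3),\qquad \lambda_{4,n}=1+\frac6{p_n}+o\Big(\frac1{p_n}\Big).\]
Along subsequences, the eigenfunctions with $\|v_{i,n}\|_\infty=1$ satisfy $v_{i,n}/\eps_n\to a^i\cdot\nabla_yG(\cdot,x_\infty)$ for $i=2,3$, and $p_nv_{4,n}\to bG(\cdot,x_\infty)$, in $C^1_{loc}(\overline\Omega\setminus\{x_\infty\})$, with $a^i\ne0$ and $b\ne0$.
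\end{theorem}

In \cite{DGIP}, as in \cite{GP}, the eigenvalues are treated in turn, by test functions and boundary integral identities. We obtain them all at once from the identity \eqref{green} below, which is a form of the Pohozaev identities used there.

For convex domains the main step is the following.

\begin{theorem}\label{T3}
Let $\Omega$ be convex with boundary of positive curvature, and let $p>1$. For every solution $u$ of \eqref{P}, the Hessian of $u^{-(p-1)/2}$ is positive definite in $\Omega$.
\end{theorem}

\begin{theorem}\label{T4}
Let $\Omega$ be smooth, bounded and convex. For every $p>1$, problem \eqref{P} has exactly one solution. It is nondegenerate and has Morse index $1$.
\end{theorem}

Theorem \ref{T4} contains Corollary 1.3 and Theorem 1.4 of \cite{DGIP}. Both statements above are known from \cite{CLPZZ,BCDT}, where Theorem \ref{T3} is a consequence of uniqueness. What is new is a direct proof of Theorem \ref{T3}, with no second domain and no comparison solution.

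The idea is the following. Let $w$ be a suitable multiple of $u^{-(p-1)/2}$. The matrix $D^2w/\Delta w$ has trace one, and the determinant is concave on such matrices. If we average over the points where $\nabla w$ takes a given value, Jensen's inequality therefore gives a monotone quantity. Wirtinger's inequality forces this quantity to be constant.

We use no earlier result on \eqref{P}, but several ideas are borrowed. The stress tensor is classical and also appears in \cite{CLPZZ,BCDT}. The surface that we build from it is an analogue of Traizet's correspondence \cite{Traizet}. Lemma \ref{L:decay} is a version of an estimate in \cite{DIP}, and Lemma \ref{L:Lin} is Lin's nodal argument \cite{Lin}. The deformation in Lemma \ref{L:flat} is the one used in \cite{CLPZZ,BCDT}.

Section \ref{s:prel} contains preliminaries, and Section \ref{s:morse} proves Theorems \ref{T1} and \ref{T2}. Sections \ref{s:conv} and \ref{s:uniq} prove Theorems \ref{T3} and \ref{T4}; they depend only on Section \ref{ss:lin}.

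\section{Preliminary results}\label{s:prel}

\subsection{The linearized equation}\label{ss:lin}
By elliptic regularity and Hopf's lemma, a solution of \eqref{P} is analytic in $\Omega$, belongs to $C^3(\overline\Omega)$, and has $\nabla u\neq0$ on $\partial\Omega$. Put $L=-\Delta-pu^{p-1}$. By translation and scale invariance,
\begin{equation}\label{jac}
L\psi=0\qquad\text{for}\quad \psi=(a+cx)\cdot\nabla u+\tfrac{2c}{p-1}u,\quad a\in\R^2,\ c\in\R .
\end{equation}

\subsection{The Robin function}
\begin{lemma}\label{L:robin}
$\Delta R>0$ in $\Omega$.
\end{lemma}
\begin{proof}
Let $\omega_x$ be the harmonic measure at $x$. Then $H(x,y)=-\frac1{2\pi}\iint\log|\xi-\xi'|\,d\omega_x(\xi)\,d\omega_y(\xi')$. Hence $\Delta R(x)=2\sum_j\partial_{x_j}\partial_{y_j}H(x,x)$ is twice the sum of the logarithmic energies of the measures $\partial_{x_j}\omega_x$. These have total mass zero, and they are nonzero because $\int\xi_j\,d\omega_x=x_j$. So their energies are positive.
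\end{proof}

\subsection{$1$-spike solutions}\label{ss:spike}
Let $u_n$ solve \eqref{P} with $p=p_n\to\infty$, and let $M_n=u_n(x_n)=\max u_n$. Put
\[\eps_n=(p_nM_n^{p_n-1})^{-1/2},\qquad U_n(y)=p_n\Big(\frac{u_n(x_n+\eps_ny)}{M_n}-1\Big),\quad y\in\Omega_n=\frac{\Omega-x_n}{\eps_n}.\]
Among the conditions that define a $1$-spike sequence in \cite{DGIP}, we need only these:
\begin{gather}
x_n\to x_\infty\in\Omega,\qquad\nabla R(x_\infty)=0,\qquad M_n\to\sqrt e,\label{S1}\\
p_nu_n\to8\pi\sqrt e\,G(\cdot,x_\infty)\quad\text{in }C^2_{loc}(\overline\Omega\setminus\{x_\infty\}),\label{S2}\\
U_n\to U=-2\log(1+|y|^2/8)\ \text{ in }C^2_{loc}(\R^2),\qquad p_n|x-x_n||\nabla u_n|\le C.\label{S3}
\end{gather}
Note that $\log\eps_n\sim-p_n/4$. Let $V_n=(1+U_n/p_n)^{p_n-1}$ in $\Omega_n$ and $V_n=0$ outside, so that $p_nu_n^{p_n-1}dx=V_n\,dy$.

\begin{lemma}\label{L:decay}
We have $|\nabla U_n|\le C/(1+|y|)$, $|U_n|\le C|y|$ and $V_n\le C(1+|y|)^{-7/2}$.
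\end{lemma}
\begin{proof}
The first bound follows from \eqref{S3}, and it implies the second (extend $u_n$ by zero). Fix a small $r>0$. We have $-\Delta U_n=(1+U_n/p_n)^{p_n}$ and $\int e^U=8\pi$. So there is $r_0$ such that, for $n$ large and $r_0\le t\le r/\eps_n$, the mean of $U_n$ on $|y|=t$ has derivative at most $-15/(4t)$. The oscillation of $U_n$ on these circles is bounded, so $U_n\le C-\frac{15}4\log|y|$ there. Now use $V_n\le e^{(1-1/p_n)U_n}\le1$. For $|y|>r/\eps_n$, \eqref{S2} gives $V_n\le(C/p_n)^{p_n-1}=o(\eps_n^4)$.
\end{proof}

Let $\mathbb S$ be $\R^2\cup\{\infty\}$ with the metric $e^U|dy|^2$, a round sphere of area $8\pi$. Its eigenvalues are $0,1,1,1,3,\dots$, and the eigenfunctions for the eigenvalue $1$ are
\begin{equation}\label{lim}
\frac{a\cdot y}{8+|y|^2}+bZ,\qquad Z=\frac{8-|y|^2}{8+|y|^2},\quad a\in\R^2,\ b\in\R.
\end{equation}
Write the eigenfunctions $v_{i,n}$ in the variable $y$, extend them by zero, and take them orthonormal in $L^2(V_n\,dy)$.

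\begin{lemma}\label{L:spec}
For $i=2,3,4$ we have $\lambda_{i,n}\to1$. Along subsequences, the $v_{i,n}$ converge in every $L^q(\mathbb S)$, $q<\infty$, to three orthonormal functions of the form \eqref{lim}.
\end{lemma}
\begin{proof}
By Lemma \ref{L:decay} and dominated convergence, $V_ne^{-U}\to1$ in $L^3(\mathbb S)$. So the forms $\int V_nv^2dy$ converge to $\int e^Uv^2dy$ uniformly on bounded sets of $H^1(\mathbb S)$. The space $C_c^\infty(\R^2)$ is dense in $H^1(\mathbb S)$, and each of its elements is eventually in $H^1_0(\Omega_n)$. By min-max, $\limsup\lambda_{i,n}$ is at most the $i$-th eigenvalue of $\mathbb S$. Hence the $v_{i,n}$ are bounded in $H^1(\mathbb S)$ and precompact in $L^q(\mathbb S)$. Their limits are orthonormal eigenfunctions of $\mathbb S$, which gives the opposite inequality.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T1}}\label{s:morse}

\begin{proof}[Proof of Theorem \ref{T2}]
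Fix $i\in\{2,3,4\}$ and a subsequence as in Lemma \ref{L:spec}. Drop the indices from $\lambda,v,p,u,\eps$, and let \eqref{lim} be the limit $v_\infty$ of $v$. Set
\[I(f)=\int_\Omega pu^{p-1}vf\,dx=\int_{\R^2}V_nvf\,dy,\qquad\gamma=I(1).\]
If $|f_n|\le C(1+|y|)$ and $f_n\to f$ pointwise, then $I(f_n)\to\int e^Uv_\infty f\,dy$. This follows from Lemmas \ref{L:decay} and \ref{L:spec}, since $(1+|y|)^{3/2}\in L^{5/4}(\mathbb S)$. Elementary integration gives
\[\int e^Uv_\infty\nabla U=-\frac\pi3a,\quad\int e^Uv_\infty y=2\pi a,\quad\int e^Uv_\infty Z=\frac{8\pi}3b,\quad\int e^Uv_\infty U=8\pi b.\]

\step{Step 1. Three relations.}
Let $L\psi=0$, and let $h$ be the harmonic function with the boundary values of $\psi$. Testing \eqref{eig} with $\psi-h$ gives
\begin{equation}\label{green}
(\lambda-1)I(\psi)=\lambda I(h).
\end{equation}
We take $\psi_j=p\,\partial_ju$ for $j=1,2$, and $\psi_0=p\big((x-x_n)\cdot\nabla u+\frac2{p-1}u\big)$. In the variable $y$ we have $\eps\psi_j\to\sqrt e\,\partial_jU$ and $\psi_0\to2\sqrt e\,Z$, boundedly. By \eqref{S2}, the corresponding harmonic functions converge uniformly in $\overline\Omega$:
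\[h_j\to-8\pi\sqrt e\,(\partial_{x_j}+\partial_{y_j})H(x,x_\infty),\qquad h_0\to-4\sqrt e-8\pi\sqrt e\,(x-x_\infty)\cdot\nabla_xH(x,x_\infty).\]
Indeed, these limits are harmonic and have the right boundary values. As $\nabla R(x_\infty)=0$, it follows that
\[h_j(x_n)\to0,\quad\nabla h_j(x_n)\to-4\pi\sqrt e\,\nabla\partial_jR(x_\infty),\quad h_0(x_n)\to-4\sqrt e,\quad\nabla h_0(x_n)\to0.\]
For each of them, $|h(x_n+\eps y)-h(x_n)|\le C\eps|y|$, and so $I(h)=h(x_n)\gamma+2\pi\eps\,a\cdot\nabla h(x_n)+o(\eps)$. Thus \eqref{green} reads
\begin{align}
(\lambda-1)\big(a+o(1)\big)&=24\pi\eps^2\big(D^2R(x_\infty)a+o(1)\big)+o(\eps\gamma),\label{A}\\
(\lambda-1)\big(\tfrac{4\pi}3b+o(1)\big)&=-(1+o(1))\gamma+o(\eps).\label{B}
\end{align}
Finally, $v$ is orthogonal to the first eigenfunction $u=M_n(1+U_n/p)$, so
\begin{equation}\label{C}
\gamma=-I(U_n)/p=-(8\pi b+o(1))/p.
\end{equation}

\step{Step 2. The eigenvalues.}
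If $b\ne0$, then \eqref{B} and \eqref{C} give $\lambda-1\sim6/p$, and \eqref{A} forces $a=0$.

If $b=0$, then $a\neq0$, and \eqref{A} gives $\lambda-1=O(\eps^2)+o(\eps\gamma)$. So $\gamma=o(\eps)$ by \eqref{B}. Now \eqref{A} shows that $(\lambda-1)/(24\pi\eps^2)$ tends to an eigenvalue of $D^2R(x_\infty)$ with eigenvector $a$.

The three limits are orthonormal. So exactly one of them has $b\ne0$, and the other two have orthogonal vectors $a$. Ordering the eigenvalues gives the stated expansions, which do not depend on the subsequence.

\step{Step 3. The eigenfunctions.}
The function $|v|$ is a subsolution on $\mathbb S$ of an equation whose potential is bounded in $L^3$. Hence $\|v\|_\infty$ is bounded. It is bounded away from zero because $\int V_nv^2=1$. Write $v(x)=\lambda I(G(x,\cdot))$ and expand $G(x,\cdot)$ at $x_n$ as we did for $h$; away from $x_\infty$ the weight $pu^{p-1}$ is $o(\eps)$. We get
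\[v=\lambda\gamma\,G(\cdot,x_n)+2\pi\eps\,a\cdot\nabla_yG(\cdot,x_\infty)+o(\eps)\quad\text{in }C^1_{loc}(\overline\Omega\setminus\{x_\infty\}).\]
The claim follows from $\gamma=o(\eps)$ for $i=2,3$, and from \eqref{C} for $i=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $n$ large, $\lambda_{1,n}<1<\lambda_{4,n}$. For $i=2,3$, the number $\lambda_{i,n}-1$ has the sign of $\mu_{i-1}$ whenever $\mu_{i-1}\neq0$. Moreover $\mu_2>0$ by Lemma \ref{L:robin}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s:conv}

Put $\beta=\frac{p+1}{p-1}>1$ and $w=\frac{\sqrt{2(p+1)}}{p-1}\,u^{-(p-1)/2}$. Then \eqref{P} becomes
\begin{equation}\label{w}
w\Delta w=\beta(1+|\nabla w|^2)\ \text{ in }\Omega,\qquad w\to+\infty\ \text{ at }\partial\Omega.
\end{equation}

\step{Step 1. The critical set $\mathcal C$ of $u$ is finite, and $1/|\nabla u|$ is integrable.}
At a critical point $\Delta u<0$, so we may assume $u_{11}\ne0$. Then $\{u_1=0\}$ is locally an analytic arc. On it $u_2$ vanishes either to a finite order $N$ or identically.

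In the first case the critical point is isolated. In the coordinates $(y_1,y_2)=(u_1,x_2)$, centered at the point, we have $|\nabla u|\ge c(|y_1|+|y_2|^N)$, and the reciprocal of this is locally integrable.

The points of the second kind form a compact one-dimensional submanifold of $\Omega$. If it were nonempty, it would contain a closed curve on which $u$ is constant and $\nabla u=0$. This contradicts Hopf's lemma in the enclosed region.

\step{Step 2. A first order system.}
On $\Omega\setminus\mathcal C$ write $\nabla w=\rho\nu$, with $\rho>0$ and $\nu=(\cos\theta,\sin\theta)$. Put $\nu^\perp=(-\sin\theta,\cos\theta)$ and
\[\eta=\frac{1-\rho^2}{2\rho},\qquad\Lambda=\frac{1+\rho^2}{2\rho},\qquad k=\frac{2\beta}{2\beta-1}\in(1,2).\]
The function $\eta$ is analytic. It tends to $-\infty$ at $\partial\Omega$ and to $+\infty$ at $\mathcal C$.

By \eqref{w}, the stress tensor $w^{-2\beta}\big(\nabla w\otimes\nabla w+\frac{1-\rho^2}2\,\mathrm{Id}\big)$ is divergence free. So its cofactor matrix is the Jacobian of a smooth map $Y:\Omega\to\R^2$:
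\[DY=w^{-2\beta}\Big(\frac{1+\rho^2}2\,\mathrm{Id}-\nabla w\otimes\nabla w\Big).\]
Define $z=w^{1-2\beta}/(2\beta-1)$ and $\omega=\nu^\perp\cdot dY$. Then
\begin{equation}\label{forms}
dz=-w^{-2\beta}\rho\;\nu\cdot dx,\qquad\omega=w^{-2\beta}\rho\Lambda\;\nu^\perp\!\cdot dx,\qquad\nu\cdot dY=-\eta\,dz .
\end{equation}
The last relation says that the surface $(Y,z)$ has normal $(\nu,\eta)$. The form $d\sigma=\omega\wedge dz$ is a positive multiple of $dx_1\wedge dx_2$, and \eqref{forms} gives
\begin{equation}\label{domega}
d\omega=\eta\,d\theta\wedge dz,\qquad\det DY\,dx_1\wedge dx_2=\eta\,d\sigma.
\end{equation}

Let $S$ be the matrix of $D^2w/\Delta w$ in the frame $(\nu,\nu^\perp)$. It is symmetric and has trace one. We have $d(\nabla w)=\nu\,d\rho+\rho\nu^\perp d\theta$, $d\eta=-\Lambda\,d\rho/\rho$, and $z\Delta w=k\rho\Lambda w^{-2\beta}$ by \eqref{w}. Together with \eqref{forms}, these give
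\begin{equation}\label{sys}
\begin{aligned}z\,d\theta&=A\,\omega+B\,dz,\\ z\,d\eta&=B\,\omega+C\,dz,\end{aligned}
\qquad\text{where}\quad(A,B,C)=\frac k\rho\big(S_{22},\,-\Lambda S_{12},\,\Lambda^2S_{11}\big).
\end{equation}
In particular $AC-B^2=q^2\det S$, where $q=k\Lambda/\rho$. Note that $\rho$, $\Lambda$ and $q$ are functions of $\eta$ alone.

\step{Step 3. Averages over the level curves of $\eta$.}
Let $O_t=\{\eta>t\}\cup\mathcal C$. For a regular value $t$, let $\Gamma_t=\partial O_t$ with the boundary orientation.

Near $\partial\Omega$ the function $\rho^{-2/(p+1)}$ is a multiple of $u|\nabla u|^{-2/(p+1)}$. So it is $C^1$ up to $\partial\Omega$, where it vanishes with nonzero gradient. The field $\nu=-\nabla u/|\nabla u|$ is also $C^1$ there, and it equals the outer normal on $\partial\Omega$. Since the curvature is positive, for every sufficiently negative $t_0$ the angle $\theta$ is an orientation preserving diffeomorphism of $\Gamma_{t_0}$ onto the circle. We fix such a $t_0<0$ and consider only $t\ge t_0$.

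Let $\chi>0$ be a smooth function on the circle with $\int\chi=1$; it will eventually tend to a Dirac mass. For a $1$-form $\alpha$ and a function $f$, define functions of $(\varphi,t)$ by
\[[\alpha]=\oint_{\Gamma_t}\chi(\varphi-\theta)\,\alpha,\qquad\av f=\oint_{\Gamma_t}\chi(\varphi-\theta)\,f\,\frac{d\sigma}{dx}\,\frac{d\ell}{|\nabla\eta|},\]
where $d\ell$ is arc length. Thus $[\alpha]=\av f$ whenever $\alpha\wedge d\eta=f\,d\sigma$. The set $\{\nabla\eta=0\}$ is null by analyticity, so the coarea formula gives $\int_{t_1}^{t_2}\av f\,dt=\int_{\{t_1<\eta<t_2\}}\chi(\varphi-\theta)f\,d\sigma$. By Stokes' theorem, $[\alpha]$ extends to a locally absolutely continuous function of $t$ with values in $C^2$ of the circle, and
\[\partial_t[\alpha]=-\av{d\alpha/d\sigma}+\partial_\varphi\av{d\theta\wedge\alpha/d\sigma}.\]
From now on, identities involving $\av\cdot$ are meant for almost every $t$.

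Put $\tau=[z^2d\theta]$ and $r=[z\omega]$. From \eqref{domega} and \eqref{sys} we get
\begin{equation}\label{ids}
\begin{gathered}
\tau=q^2\av{\det S},\qquad r=\av C,\qquad\tau_\varphi=2[z\,dz]=-2\av B,\\
\tau_t=2\av A,\qquad r_t=\av1-t\av A-\av B_\varphi .
\end{gathered}
\end{equation}
By Cayley--Hamilton, $S=S^2+(\det S)\,\mathrm{Id}$. Therefore
\begin{equation}\label{CH}
\av S\ge q^{-2}\tau\,\mathrm{Id}.
\end{equation}
This gives $\tau_t\ge2k\tau/(\rho q^2)$. Since $\tau(\cdot,t_0)\ge\min_{\Gamma_{t_0}}z^2>0$, the function $\tau$ is positive and increasing in $t$. It also gives $r\ge\rho\tau/k\ge\rho\tau/2$. Hence, with
\[\zeta=\sqrt\tau,\qquad P=r/\zeta+t\zeta,\]
we have $P\ge\zeta/(2\rho)>0$.

\step{Step 4. The monotonicity formula.}
By \eqref{ids}, $\zeta_t=\av A/\zeta$ and $\zeta_{\varphi\varphi}=-\av B_\varphi/\zeta-\av B^2/\zeta^3$. Differentiating $P$, we find
\begin{equation}\label{Pt}
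P_t=\zeta_{\varphi\varphi}+\zeta-E,
\end{equation}
where
\[E=\frac{\av A\av C-\av B^2-\av1\tau}{\zeta^3}=\frac{q^2}{\zeta^3}\big(\det\av S-\av1\av{\det S}\big).\]
On symmetric matrices of trace one, $\det S=\frac12(1-|S|^2)$. So the last bracket equals $\frac12\av1\av{|S-\bar S|^2}$, where $\bar S=\av S/\av1$. By \eqref{CH}, $\bar S$ is positive definite, so $|S-\bar S|\ge|S^-|$, where $S^-$ is the negative part of $S$. Also $\det S\le\frac14$ gives $q^2\av1\ge4\tau$. Therefore
\begin{equation}\label{E}
E\ge2\av{|S^-|^2}/\zeta\ge0 .
\end{equation}

Below, $\int$ without a domain means $\int_0^{2\pi}d\varphi$. Define
\[Q(f)=\frac12\int(f^2-f_\varphi^2),\qquad\mathcal A(t)=\int_{O_t}\det DY\,dx+\int\Big(tr+\frac{t^2}2\tau\Big).\]
By \eqref{domega}, the first term of $\mathcal A$ has derivative $-t\int\av1$. So \eqref{ids} gives $\mathcal A'=\int(r+t\tau)=\int\zeta P>0$.

Now let $g(\varphi,t)$ be smooth in $\varphi$ with $g_t=\zeta$, and put
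\[\Psi(t)=\mathcal A(t)-\int gP+Q(g).\]
Then \eqref{Pt} and an integration by parts give
\begin{equation}\label{mono}
\Psi'=\int gE .
\end{equation}

\step{Step 5. The end $t=t_0$.}
On $\Gamma_{t_0}$, regard $z$ and $s=Y\cdot\nu+t_0z$ as functions of $\theta$. By \eqref{forms}, $s'=Y\cdot\nu^\perp$, and so
\[P_0:=s''+s=\omega/d\theta+t_0z .\]
As $\chi$ tends to a Dirac mass, $P(\cdot,t_0)\to P_0$ uniformly. Hence $P_0\ge z/(2\rho)>0$, and $s$ is the support function of a convex body. Adding a constant vector to $Y$, we may assume $s>0$. Then $Q(s)=\frac12\int sP_0>0$. By Stokes' theorem,
\begin{align*}
\int_{O_{t_0}}\det DY\,dx&=\frac12\int\big((s-t_0z)(P_0-t_0z)+t_0s'z'\big)\\
&=Q(s)-t_0\int zP_0+\frac{t_0^2}2\int z^2 .
\end{align*}
At $t=t_0$ we also have $\int r=\int z(P_0-t_0z)$ and $\int\tau=\int z^2$. Therefore
\begin{equation}\label{start}
\mathcal A(t_0)=Q(s)>0 .
\end{equation}

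\step{Step 6. The end $t=+\infty$.}
Keep $\chi$ fixed. By Step 1, $|\nabla\theta|$ is integrable. By \eqref{forms} and \eqref{ids},
\[r=[z\,\nu^\perp\!\cdot dY],\qquad t\tau_\varphi=-2[z\,\nu\cdot dY].\]
The forms in brackets are bounded, so the finite set $\mathcal C$ does not affect Stokes' theorem on $O_t$. Both quantities are thus $O\big(\int_{O_t}(1+|\nabla\theta|)\,dx\big)$, and they tend to $0$ uniformly in $\varphi$.

Next, $\eta A\,d\sigma=-z\,d\theta\wedge(\nu\cdot dY)$ has density $O(|\nabla\theta|)$. So $\|t\tau_t\|_{C^1}$ is integrable at $+\infty$, and hence so is $\|t\zeta_t\|_{C^1}$. In particular $\zeta$ increases to a limit $\zeta_\infty$. This limit is constant because $\tau_\varphi\to0$. It does not depend on $\chi$, because $\int\tau$ does not.

The function $\tilde g=g-t\zeta$ satisfies $\tilde g_t=-t\zeta_t$, so it has a limit $\tilde g_\infty$ in $C^1$. Rewriting $\Psi$ in terms of $\tilde g$, we obtain
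\[\Psi=\int_{O_t}\det DY\,dx-\int\frac{\tilde g\,r}\zeta+\frac12\int\big(\tilde g^2-(\tilde g_\varphi+t\zeta_\varphi)^2\big)\longrightarrow Q(\tilde g_\infty).\]
By Wirtinger's inequality,
\begin{equation}\label{end}
\int\tilde g_\infty=0\quad\Longrightarrow\quad\Psi(+\infty)\le0 .
\end{equation}

\step{Step 7. The function $w$ is convex.}
First take $g=\int_{t_1}^t\zeta\,dt'$ for $t\geq t_1$, where $t_1\ge t_0$. By \eqref{mono}, \eqref{E} and \eqref{start},
\[\Psi(+\infty)\ge\Psi(t_1)=\mathcal A(t_1)\geq\mathcal A(t_0)>0.\]
So \eqref{end} shows that the function
\[\tilde g_\infty=-t_1\zeta(\cdot,t_1)-\int_{t_1}^\infty t\zeta_t\,dt\]
never has mean zero. Its mean is continuous in $t_1$ and negative for $t_1>0$. It is therefore negative for $t_1=t_0$.

Consequently there is $c>0$ such that $g=cs+\int_{t_0}^t\zeta\,dt'$ has $\int\tilde g_\infty=0$. For this $g$, \eqref{mono}, \eqref{start} and \eqref{end} give
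\[\int_{t_0}^\infty\Big(\int gE\Big)dt\le-\Psi(t_0)=c\int sP(\cdot,t_0)-(1+c^2)Q(s)\le\frac{\big(\int sP(\cdot,t_0)\big)^2}{4Q(s)}-Q(s).\]
As $\chi$ tends to a Dirac mass, $\int sP(\cdot,t_0)\to2Q(s)$, so the right-hand side tends to $0$. On the other hand $g\ge(t-t_0)\min_{\Gamma_{t_0}}z$ and $\zeta\le\zeta_\infty$. By \eqref{E}, the left-hand side is at least
\[\frac{2\min_{\Gamma_{t_0}}z}{\zeta_\infty}\int_{\{\eta>t_0\}}(\eta-t_0)\,|S^-|^2\,d\sigma,\]
which does not depend on $\chi$. Hence $S\ge0$ on $\{\eta>t_0\}$. Letting $t_0\to-\infty$, we conclude that $D^2w\ge0$ in $\Omega$.

\step{Step 8. The Hessian is positive definite.}
In terms of $w$, the solutions \eqref{jac} are constant multiples of $w^{-\beta}f$, where
\begin{equation}\label{jacw}
f=a\cdot\nabla w+c\,(x\cdot\nabla w-w).
\end{equation}
Suppose that $D^2w\,a=0$ for some $a\ne0$ at a point, which we take as the origin. Choose $c$ with $f(0)=0$. Since $\nabla f=D^2w\,(a+cx)$, we have $\nabla f(0)=0$ and $(a+cx)\cdot\nabla f\ge0$.

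Also $f\not\equiv0$, because $a+cx$ cannot be everywhere tangent to $\partial\Omega$. As $L(w^{-\beta}f)=0$, the leading Taylor term of $f$ at $0$ is a harmonic polynomial $\Pi$ of degree at least $2$. It satisfies $a\cdot\nabla\Pi\ge0$. But $a\cdot\nabla\Pi$ is a nonzero harmonic polynomial vanishing at $0$, so it changes sign. This contradiction ends the proof.\qed

\section{The case $\Omega$ convex}\label{s:uniq}

In this section $\Omega$ is smooth and convex, $0\in\Omega$, $n$ is the outer normal, and $u$ is any solution of \eqref{P}. For $D\subset\Omega$ we write $\lambda_i(D)$ for the eigenvalues of \eqref{eig} in $D$, with the same weight $pu^{p-1}$.

\begin{lemma}\label{L:Lin}
Let $D\subset\Omega$ be a smooth Jordan domain, with $\partial D$ identified with $\partial\Omega$ by a homeomorphism. Suppose that for all $(a,c)\in\R^2\times\R$ some solution $\psi\in C^1(\overline D)$ of $L\psi=0$ has on $\partial D$ the same sign as $(a+cx)\cdot n$ has on $\partial\Omega$. Then $\lambda_2(D)\ne1$. In particular, by \eqref{jac}, $\lambda_2(\Omega)\ne1$.
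\end{lemma}
\begin{proof}
Let $v$ be a second eigenfunction with $\lambda_2(D)=1$. By Courant's theorem, $\{v>0\}$ and $\{v<0\}$ are connected. By Jordan's theorem, the normal derivative $v_n$ cannot take the signs $+,-,+,-$ in cyclic order. So $\partial D$ splits into two arcs, one of them possibly a point, with $v_n\ge0$ on one and $v_n\le0$ on the other.

Consider the tangent lines to $\partial\Omega$ at the endpoints of the corresponding arcs. If they have a common point $y$, take $a+cx=\pm(x-y)$. Otherwise take $c=0$ and $a\ne0$ parallel to them. By convexity, one choice of sign gives $\psi v_n\ge0$ on $\partial D$, and $\psi\not\equiv0$ there.

Green's formula gives $\int_{\partial D}\psi v_n=0$. So $v=v_n=0$ on an open arc, and $v\equiv0$ by unique continuation, a contradiction.
\end{proof}

\begin{lemma}\label{L:pos}
If $\partial\Omega$ has positive curvature, then $\lambda_2(\Omega)\ge1$.
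\end{lemma}
\begin{proof}
By Theorem \ref{T3}, $\nabla w:\Omega\to\R^2$ is a diffeomorphism. Let $w^*$ be the Legendre transform of $w$, so that $w^*(\nabla w)=x\cdot\nabla w-w$. Let $h$ be the support function of $\Omega$. For a unit vector $\nu$, the quotient $w^*(\rho\nu)/\rho$ has $\rho$-derivative $w/\rho^2>0$, and it increases from $-\infty$ to $h(\nu)$. Hence the sets
\[D_t=\{x\in\Omega:\ w^*(\nabla w)<t\,h(\nabla w)\},\qquad0\le t<1,\]
are preimages under $\nabla w$ of smooth star-shaped domains. They depend smoothly on $t$ and exhaust $\Omega$.

On $\partial D_t$ the function \eqref{jacw} equals $\rho\,(a\cdot\nu+ct\,h(\nu))$. Identify $\partial D_t$ with $\partial\Omega$ by $\nu=n$, and recall that $h(n)=x\cdot n$ on $\partial\Omega$. Lemma \ref{L:Lin} then gives $\lambda_2(D_t)\ne1$ for $0<t<1$.

The solution $-w^{-\beta}w^*(\nabla w)$ is positive in $D_0$ and vanishes on $\partial D_0$. So $\lambda_2(D_0)>\lambda_1(D_0)=1$. By continuity $\lambda_2(D_t)>1$ for all $t<1$, and we let $t\to1$.
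\end{proof}

\begin{lemma}\label{L:flat}
Without any assumption on the curvature, $\lambda_2(\Omega)>1$.
\end{lemma}
\begin{proof}
We approximate $u$ by solutions in positively curved domains. For a small field $X\in C^2(\overline\Omega;\R^2)$, let $\Delta_X$ be the pull-back of $\Delta$ by $\mathrm{id}+X$. The map $F(X,v)=-\Delta_Xv-v_+^p$ is $C^1$ from $C^2\times(W^{2,3}\cap W^{1,3}_0)$ to $L^3$, and
\[DF(0,u)[X,v]=L(v-X\cdot\nabla u).\]
For $\phi$ in the Dirichlet kernel of $L$ we have $\int_\Omega\phi\,L(X\cdot\nabla u)=\int_{\partial\Omega}(X\cdot n)\,u_n\phi_n$.

Fix a closed arc $J\subset\partial\Omega$ of positive curvature. By unique continuation, $\phi_n\not\equiv0$ on $J$ if $\phi\ne0$. So there is a finite dimensional space $\mathcal X$ of smooth fields, vanishing on $\partial\Omega\setminus J$, such that $DF(0,u)$ is onto when $X$ is restricted to $\mathcal X$.

In polar coordinates $\partial\Omega$ is a curve $|x|=1/j(\varphi)$ with $j''+j\ge0$. For $\delta>0$ the curves $|x|=1/(j+\delta)$ have positive curvature. They are the images of $\partial\Omega$ under maps $\mathrm{id}+Z_\delta$, with $Z_\delta$ smooth and $Z_\delta\to0$ in $C^2$. The implicit function theorem gives $X_\delta\in\mathcal X$ and $v_\delta$ such that
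\[F(Z_\delta+X_\delta,v_\delta)=0,\qquad(X_\delta,v_\delta)\to(0,u).\]
For small $\delta$ the domain $(\mathrm{id}+Z_\delta+X_\delta)(\Omega)$ is positively curved: over $J$ by continuity, and elsewhere because $X_\delta$ does not move the boundary. The function $v_\delta$ is positive by the maximum principle, so it gives a solution of \eqref{P} in that domain.

By Lemma \ref{L:pos} and the continuity of eigenvalues, $\lambda_2(\Omega)\ge1$. Lemma \ref{L:Lin} excludes equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{L:flat}, every solution is nondegenerate and has Morse index $1$. To count the solutions we use the classical inverse power iteration. Give $H^1_0(\Omega)$ the Dirichlet scalar product, and put
\[\Sigma=\{v\in H^1_0(\Omega):v\ge0,\ \|v\|=1\},\qquad Kv=(-\Delta)^{-1}v_+^p,\qquad Tv=Kv/\|Kv\|.\]
The set $\Sigma$ is connected, and $T$ maps it to itself. The fixed points of $T$ correspond bijectively to the solutions of \eqref{P}, by $v=u/\|u\|$.

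At such a point, $DT$ is $\phi\mapsto(-\Delta)^{-1}(pu^{p-1}\phi)$ followed by the orthogonal projection onto $u^\perp$. Its norm is $1/\lambda_2<1$. So each fixed point attracts a neighborhood of itself.

The functional $\Phi(v)=\int_\Omega v_+^{p+1}$ is convex, and it is bounded on $\Sigma$. For $v\in\Sigma$ we have $\|Kv\|\ge(Kv,v)=\Phi(v)$, and hence
\[\Phi(Tv)-\Phi(v)\ge(p+1)(Kv,Tv-v)\ge\tfrac{p+1}2\,\Phi(v)\,\|Tv-v\|^2 .\]
Thus $\|T^{j+1}v-T^jv\|\to0$ along every orbit. Since $K$ is compact, the orbit clusters at a fixed point, and therefore converges to it. The basins of attraction are disjoint open sets that cover the connected set $\Sigma$, so there is exactly one.
\end{proof}

\end{document}
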